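# When Urelements Reach the Pure Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Urelements can affect pure mathematics through forcing and through reflection. This paper determines when each of these happens. Chapter 1 states the results. In Chapter 2, I show that the pure sets satisfy the Axiom of Choice in every generic extension exactly when the Axiom of Multiple Choice holds. If it fails anywhere, then a cardinal-preserving forcing eliminates every nonprincipal ultrafilter on $\omega$ and every finitely additive probability measure on $P(\omega)/\mathrm{fin}$. The same argument shows that Sikorski's extension theorem is equivalent to the Axiom of Choice, and that the Hahn–Banach–Kantorovich theorem is equivalent to Multiple Choice. Chapter 3 concerns second-order reflection when Limitation of Size fails. I axiomatize the pure consequences of this theory and show that it proves Projective Determinacy, although it does not prove that there is even a subtle cardinal.

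# Chapter 1. Introduction

Section 1.1 presents the two problems and the main theorems. Section 1.2 fixes the background theories.

## 1.1 Two questions

Yao's dissertation [22] asks how forcing behaves in the presence of urelements, and whether urelements can change the strength of strong axioms of infinity. In both cases there are examples in which the urelements have consequences for the pure sets. What has been missing is a condition that says exactly when they do.

### 1.1.1 Forcing

Blass and Ščedrov [2] showed that familiar symmetric models of ZF are pure parts of Boolean extensions of permutation models. So forcing can transfer a failure of choice from the urelements to the pure sets. Monro [16] showed that forcing over Cohen's model can destroy weak choice principles that hold there. These arguments use the symmetries of particular models. The following theorem needs no information about the ground model.

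**Definition 1.** A *mean* is a finitely additive probability measure on $P(\omega)$ that vanishes on finite sets. A *selector* is a function $\nu:P(\omega)\to 2$ that is invariant under finite changes and satisfies $\nu(\omega\setminus a)=1-\nu(a)$. We consider three principles.

- (MC) For every family of nonempty sets, there is a function choosing a nonempty finite subset of each member.
- (Sikorski) Every homomorphism from a subalgebra of a Boolean algebra $C$ into a complete Boolean algebra extends to $C$.
- (Kantorovich) Let $N$ be a sublinear map from a real vector space $L$ into a Dedekind complete vector lattice. Every linear map on a subspace of $L$ that is dominated by $N$ has a linear extension to $L$ dominated by $N$.

A nonprincipal ultrafilter on $\omega$ gives both a mean and a selector. The Hahn–Banach theorem gives a mean, and a linear order of $P(\omega)/\mathrm{fin}$ gives a selector.

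**Theorem 2.** Over $\mathrm{ZFU}_R$, the following are equivalent.

1. MC.
2. Every poset forces that the pure sets satisfy AC.
3. Every poset forces that there is a mean or a selector.
4. Kantorovich.

**Theorem 3.** Over $\mathrm{ZFU}_R$, Sikorski is equivalent to AC.

MC is equivalent to AC in ZF, but it is strictly weaker with urelements [12, Chapter 9]. Thus in ZF both extension theorems, and all the statements in Theorem 2, are equivalent to AC. With urelements, Kantorovich is strictly weaker than Sikorski.

The strength of Sikorski's theorem was investigated by Luxemburg [15]. Bell [1] connected it with Boolean-valued models and proved that it is strictly stronger than the prime ideal theorem. Whether it implies AC was left open there; see also [11, Form 50]. I know of no earlier solution.

### 1.1.2 Reflection

Under Limitation of Size, second-order reflection with urelements is bi-interpretable with its pure version [22, §4.2], and so is compatible with $V=L$. Yao constructed a model of second-order reflection without Limitation of Size from a $\kappa^+$-supercompact cardinal. Hamkins and Yao [9] obtained supercompactness from a much stronger hypothesis, the abundant atom axiom. I show that any failure of Limitation of Size has large cardinal strength.

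**Theorem 4.** Let $\mathsf T$ be $\mathrm{KMCU}+\mathrm{RP}_2+\neg$(Limitation of Size).

1. The first-order consequences of $\mathsf T$ about the pure sets are exactly the theorems of the theory $\mathsf R$ of Definition 14.
2. $\mathsf T$ proves Projective Determinacy and the existence of an inner model with a proper class of Woodin cardinals and a proper class of strong cardinals. With GCH, it proves that there is a proper class of subcompact cardinals.
3. If ZFC with a $\kappa^+$-supercompact cardinal $\kappa$ is consistent, then so is $\mathsf T$ + "there is no subtle cardinal".

The model in (3) has no measurable, Ramsey, ineffable or Woodin cardinals. So reflection with many urelements yields determinacy without yielding any of these cardinals.

## 1.2 Basic axioms

I use the notation of [22]. $\mathrm{ZFU}_R$ is ZF with urelements, formulated with Replacement. The urelements need not form a set, and Collection is not assumed. $V$ is the class of pure sets, and $\ker(x)$ is the set of urelements in the transitive closure of $\{x\}$. All forcing is set forcing. By [22, §3.2], the forcing theorem holds over $\mathrm{ZFU}_R$, and forcing preserves $\mathrm{ZFU}_R$.

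KMCU is Kelley–Morse class theory with urelements and a global well-ordering. Limitation of Size says that all proper classes are equinumerous. $\mathrm{RP}_2$ is the scheme

$$\forall X\,\big[\psi(X)\to\exists t\,(t\text{ is transitive}\wedge\psi^t(X\cap t))\big],$$

where the class quantifiers of $\psi^t$ range over all subsets of $t$. Finitely many parameters can be coded into $X$.

For an inaccessible $\kappa$ and a set $A$ of urelements, let $H_\kappa(A)$ consist of the objects of hereditary size less than $\kappa$ whose kernel is contained in $A$. I regard it as a model of class theory, with all its subsets as classes. The following is the lemma on the $U_{\kappa,A}$-hierarchy in [22, §4.2.2].

**Lemma 5** (Yao). $H_\kappa(A)\models\mathrm{KMCU}$, and it satisfies Limitation of Size just in case $|A|\le\kappa$. There is a single theorem $\sigma$ of KMCU such that every transitive set satisfying $\sigma$, with all its subsets as classes, has the form $H_\kappa(A)$ for an inaccessible $\kappa$. $\square$

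Here $\sigma$ is the conjunction of the axioms other than comprehension, which holds automatically in such structures.

# Chapter 2. Forcing and Multiple Choice

In this chapter the background theory is $\mathrm{ZFU}_R$. Section 2.1 attaches a poset to an arbitrary family of sets. Section 2.2 proves a lemma that extracts a multiple choice function from any sufficiently consistent way of breaking the symmetry of this poset. Sections 2.3 and 2.4 apply the lemma.

The combinatorial tools are the sunflower lemma [7] and a counting argument for transversals of the kind used by Erdős and Lovász [6]. Both concern finite sets and need no choice. For earlier work on forcing with finite conditions over non-well-orderable sets, see [14, 16].

## 2.1 The poset

Fix a family $\langle X_i:i\in I\rangle$ of pairwise disjoint nonempty sets, with union $X$. We add a real $r_x$ for each $x\in X$. A condition specifies an initial part of finitely many of these reals, together with the patterns of bits that they may show from then on.

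**Definition 6.** A condition in $\mathbb P$ is a tuple $p=(F_p,n_p,S_p,c_p)$ such that

1. $F_p\subseteq X$ is finite, $n_p<\omega$, and $c_p:n_p\to 2^{F_p}$;
2. $S_p\subseteq 2^{F_p}$ is a product of nonempty sets $S_p^i\subseteq 2^{F_p\cap X_i}$;
3. for every $x\in F_p$ and $\varepsilon<2$, some $s\in S_p$ has $s(x)=\varepsilon$.

We set $q\le p$ if $F_q\supseteq F_p$, $n_q\ge n_p$, and

4. $\{s\restriction F_p:s\in S_q\}=S_p$;
5. $c_q(k)\restriction F_p=c_p(k)$ for $k<n_p$, and $c_q(k)\restriction F_p\in S_p$ for $n_p\le k<n_q$.

I call $F_p$ the *support* of $p$. Any $x$ can be added to the support, and $n_p$ can be increased. Hence a generic filter determines sets

$$r_x^\varepsilon=\{k<\omega:c_p(k)(x)=\varepsilon\text{ for some }p\text{ in the filter}\},$$

where $r_x^0$ and $r_x^1$ are complementary. Write $r_x$ for the characteristic function of $r_x^1$. A condition $p$ forces that $\langle r_x(k):x\in F_p\rangle\in S_p$ for all $k\ge n_p$.

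Let $\mathbb P_k$ be the set of conditions with $|F_p|\le k$ and $n_p\le k$. Several conditions are *aligned with root* $\Delta$ if any two of their supports intersect in $\Delta$, they have the same $n_p$, and they agree on the restrictions of $S_p$ and of each $c_p(k)$ to $\Delta$.

**Lemma 7.** For all $k,m<\omega$ there is an $N<\omega$ such that any $N$ distinct conditions in $\mathbb P_k$ include $m$ aligned ones.

*Proof.* The number of conditions in $\mathbb P_k$ with a given support is bounded in terms of $k$. So a large enough finite set of conditions has many distinct supports, and by the sunflower lemma many of these form a $\Delta$-system. The number of possibilities for $n_p$ and for the restrictions to the root is also bounded in terms of $k$. The pigeonhole principle finishes the proof. $\square$

**Definition 8.** A *mark in $X_i$* is a triple $(p,x,\varepsilon)$ with $p\in\mathbb P$, $x\in F_p\cap X_i$ and $\varepsilon<2$. A *shape* is a set $\Sigma\subseteq 2^3$ on which each coordinate takes both values. Given marks $(p_m,x_m,\varepsilon_m)$ for $m=1,2,3$, and a function $s$ defined at $x_1,x_2,x_3$, let $v(s)\in 2^3$ have $m$th entry $1$ just in case $s(x_m)=\varepsilon_m$. The marks *realize $\Sigma$ at $q$* if $q\le p_1,p_2,p_3$ and $v(s)\in\Sigma$ for all $s\in S_q$.

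**Lemma 9.** Finitely many aligned conditions have a common extension. If three marks in $X_i$ have aligned conditions whose root is disjoint from $X_i$, then they realize every shape at some condition.

*Proof.* Let the conditions be $p_m$, and let $F$ be the union of their supports. Keep their common value of $n$, and let $c(k)$ be the union of the functions $c_{p_m}(k)$. For each $j\in I$, put

$$S^j=\{s\in 2^{F\cap X_j}:s\restriction F_{p_m}\in S^j_{p_m}\text{ for every }m\}.$$

The sets $S^j_{p_m}$ have the same restriction to the root, so $S^j$ projects onto each of them. This defines a common extension.

For the second assertion, replace $S^i$ by $\{s\in S^i:v(s)\in\Sigma\}$. We check that this set still projects onto $S^i_{p_1}$; the other cases are symmetric. Let $s_1\in S^i_{p_1}$. Some vector in $\Sigma$ has the first entry determined by $s_1$. By Definition 6(3), there are $s_2\in S^i_{p_2}$ and $s_3\in S^i_{p_3}$ giving its other two entries. The three domains are disjoint, so $s_1\cup s_2\cup s_3$ is the required pattern. $\square$

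## 2.2 Finding finite subsets

**Lemma 10.** Let $M$ be a set of marks that contains a mark in $X_i$ for every $i\in I$. Suppose that some shape is not realized, at any condition, by any three marks from $M$. Then there is a function choosing a nonempty finite subset of each $X_i$.

*Proof.* Fix $i$. Let $k$ be least such that $M$ contains a mark in $X_i$ whose condition belongs to $\mathbb P_k$. Define

$$\mathcal F_i=\{F_p\cap X_i:(p,x,\varepsilon)\in M,\ x\in X_i,\ p\in\mathbb P_k\}.$$

This is a nonempty family of nonempty sets of size at most $k$. Call a set a *transversal* if it meets every member of $\mathcal F_i$.

**Claim 10.1.** There is a finite transversal.

*Proof of the Claim.* Take $N$ from Lemma 7 for $k$ and $m=3$. Suppose that $\mathcal F_i$ has $N$ pairwise disjoint members, and choose a mark witnessing each. Their conditions are distinct, so three of them are aligned. The root is disjoint from $X_i$. By Lemma 9, these three marks realize every shape, contrary to the hypothesis.

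So there is a pairwise disjoint subfamily of greatest finite size. Its union is a transversal. $\blacksquare$

Let $\tau\ge1$ be the least size of a transversal.

**Claim 10.2.** There are at most $k^\tau$ transversals of size $\tau$.

*Proof of the Claim.* We show by induction on $j\le\tau$ that a set $B$ of size $\tau-j$ is contained in at most $k^j$ of them. This is clear for $j=0$. If $j>0$, then $B$ is not a transversal, so it misses some $F\in\mathcal F_i$. Every transversal containing $B$ contains one of the at most $k$ sets $B\cup\{y\}$ with $y\in F$. Apply the induction hypothesis to these sets. $\blacksquare$

The union of all transversals of size $\tau$ is therefore finite and nonempty. It is contained in $X_i$, by the minimality of $\tau$. It is defined from $M$ and $i$ alone, so these unions give the desired function. $\square$

Only two shapes will be needed:

$$\Sigma_2=\{100,\ 011\},\qquad\Sigma_3=\{100,\ 010,\ 001\}.$$

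Put $a_m=r_{x_m}^{\varepsilon_m}$. A condition realizing $\Sigma_2$ forces that $a_1$ and $a_2$ are complementary modulo finite sets. A condition realizing $\Sigma_3$ forces that $a_1,a_2,a_3$ partition $\omega$ modulo finite sets.

## 2.3 Destroying means and selectors

**Theorem 11.** If $\langle X_i:i\in I\rangle$ has no multiple choice function, then $\mathbb P$ forces that there is no mean and no selector.

*Proof.* Suppose that $p_0$ forces that $\dot\mu$ is a mean. Let $M$ consist of the marks $(p,x,\varepsilon)$ such that $p\le p_0$ and $p\Vdash\dot\mu(r_x^\varepsilon)\ge\frac12$. Every $x\in X$ occurs in some member of $M$, since $r_x^0$ and $r_x^1$ are complementary. If three members of $M$ realized $\Sigma_3$ at $q$, then $q$ would force $\dot\mu(\omega)\ge\frac32$. So Lemma 10 gives a multiple choice function, which is a contradiction.

Suppose that $p_0$ forces that $\dot\nu$ is a selector. This time use the marks with $p\le p_0$ and $p\Vdash\dot\nu(r_x^\varepsilon)=1$. Again every $x$ occurs, and no three of these marks realize $\Sigma_2$. Lemma 10 gives the same contradiction. $\square$

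The poset achieves this without collapsing cardinals or disturbing Dependent Choice.

**Proposition 12.** $\mathbb P$ preserves cardinals. If DC holds, then $\mathbb P$ forces DC.

*Proof.* By Lemmas 7 and 9, the antichains in $\mathbb P_k$ have bounded finite size. So the conditions in $\mathbb P_k$ decide only finitely many values for any name for an ordinal. Listing these values first by $k$ and then by size gives a canonical countable list of all possible values. Hence cardinals are preserved.

Assume DC. Every $D\subseteq\mathbb P$ has a countable subset that is predense below each member of $D$: choose a maximal antichain in each $D\cap\mathbb P_k$.

Suppose that $p$ forces that $\dot R$ is a relation on $\dot Y$ in which every element has a successor. Strengthening $p$, fix a name $\dot y_0\in\operatorname{dom}(\dot Y)$ that $p$ forces into $\dot Y$. For each name $\dot y\in\operatorname{dom}(\dot Y)$, densely many conditions below $p$ either force $\dot y\notin\dot Y$ or force a particular name in $\operatorname{dom}(\dot Y)$ to be a successor of $\dot y$. So countably many names suffice to supply a successor of $\dot y$ in any generic extension through $p$.

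By DC, there is a countable set of names containing $\dot y_0$ and closed under such choices. In the extension, this gives a nonempty countable subset of $Y$ in which every element has a successor. An infinite $R$-chain is obtained by always taking the first one. $\square$

*Proof of the equivalence of (1), (2) and (3) in Theorem 2.* Assume MC. By recursion, every set $D$ is a well-ordered union $\bigcup_\alpha D_\alpha$ of finite sets.

Given a family of nonempty sets in a generic extension, its union is the image of a ground model set $D$ under a partial function $f$, namely the evaluation of names. For each member $Y$ of the family, take the first nonempty set of the form $Y\cap f[D_\alpha]$. Thus MC holds in the extension. It then holds in the pure part of the extension, which is a model of ZF. So the pure part satisfies AC by [12, Theorem 9.1]. This proves (1) → (2).

The implication (2) → (3) holds because AC for pure sets gives a nonprincipal ultrafilter on $\omega$. Theorem 11 gives (3) → (1), since any family can be made disjoint by tagging its members. $\square$

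## 2.4 The extension theorems

Let $\mathbb B$ be the complete Boolean algebra of regular open subsets of $\mathbb P$, and let $[p]$ be the nonzero element determined by $p$.

*Proof of Theorem 3.* AC implies Sikorski by the usual application of Zorn's Lemma. Conversely, assume Sikorski, and fix a family $\langle X_i:i\in I\rangle$ as above.

Let $C$ be the Boolean algebra of all functions $u:2^X\to\mathbb B$ that depend on finitely many coordinates, with the pointwise operations. Identify $\mathbb B$ with the constant functions. Say that $p$ *kills* $u$ if $[p]\wedge u(s)=0$ whenever $s\restriction F_p\in S_p$. Every extension of a condition that kills $u$ also kills $u$. Therefore

$$J=\{u\in C:\text{densely many conditions kill }u\}$$

is an ideal. It contains no nonzero constant $b$, because no $p$ with $[p]\le b$ kills $b$. So $\mathbb B$ embeds into $C/J$. By Sikorski, there is a homomorphism $h:C\to\mathbb B$ that vanishes on $J$ and is the identity on $\mathbb B$.

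Let $e_x^\varepsilon\in C$ be the characteristic function of $\{s:s(x)=\varepsilon\}$. Let $M$ consist of the marks $(p,x,\varepsilon)$ with $[p]\le h(e_x^\varepsilon)$. Every $x$ occurs in some member of $M$, since $h(e_x^0)\vee h(e_x^1)=1$.

Suppose that three members of $M$ realize $\Sigma_2$ at $q$, and put

$$u=[q]\wedge e_{x_1}^{\varepsilon_1}\wedge e_{x_2}^{\varepsilon_2}.$$

This element is killed by every extension of $q$ and by every condition incompatible with $q$. Hence $h(u)=0$. But $[q]$ lies below both $h(e_{x_1}^{\varepsilon_1})$ and $h(e_{x_2}^{\varepsilon_2})$, so $h(u)=[q]\neq0$. This is a contradiction, and Lemma 10 now gives a multiple choice function. Thus MC holds.

Finally, Sikorski for the two-element algebra gives the prime ideal theorem. This implies that every set can be linearly ordered [12, §2.3]. Order $X$ linearly and take the least member of each chosen finite set. $\square$

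*Proof of the equivalence of (1) and (4) in Theorem 2.* Assume Kantorovich, and fix a family as above.

Let $E$ be the vector lattice of bounded Boolean-valued reals over $\mathbb B$; see [21] for this construction. Its elements are the names for reals that are forced to lie between two fixed integers, with two names identified when they are forced to be equal. No choice is needed to form $E$. The class of $\dot a$ is coded by the function that sends a rational $d$ to the Boolean value of $d<\dot a$, and this function gives back a canonical name. Using these names, any nonempty order-bounded subset of $E$ has a name for its supremum. So $E$ is Dedekind complete.

Let $L$ be the space of finitely supported functions $X\to\mathbb R$. Define $N(f)\in E$ to be the name for

$$\limsup_{k\to\infty}\ \sum_{x\in X}f(x)\,(2r_x(k)-1).$$

The map $N$ is sublinear. Extending from the zero subspace, we obtain a linear map $\Lambda:L\to E$ with $\Lambda\le N$.

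Let $d_x^1$ be the characteristic function of $\{x\}$, and let $d_x^0=-d_x^1$. Use the marks $(p,x,\varepsilon)$ such that $p\Vdash\Lambda(d_x^\varepsilon)\ge0$. By linearity, every $x$ occurs in one of them. Suppose that three realize $\Sigma_3$ at $q$, and let $f=\sum_m d_{x_m}^{\varepsilon_m}$. Then $q$ forces both $\Lambda(f)\ge0$ and $N(f)=-1$, which is impossible. By Lemma 10, MC holds.

For the converse I use averaging, an idea familiar from the scalar case; compare [18]. Assume MC, and write $L=\bigcup_\alpha L_\alpha$ with each $L_\alpha$ finite. A dominated linear map $\Lambda$ on a subspace $D$ has a canonical dominated extension to one more vector $v\notin D$, given by

$$\Lambda(v)=\inf_{u\in D}\big(N(u+v)-\Lambda(u)\big).$$

At stage $\alpha$, each linear ordering of $L_\alpha$ therefore determines a dominated extension to the span of $D\cup L_\alpha$. Take the average of these finitely many extensions, which is again linear and dominated by $N$. Take unions at limit stages. This recursion produces the required extension to $L$. $\square$

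## 2.5 Open questions

Proposition 12 shows that $\mathbb P$ cannot be used to destroy Dependent Choice.

**Open Question 13.** Does ZF prove that AC holds whenever every poset forces DC?

# Chapter 3. Reflection without Limitation of Size

Section 3.1 axiomatizes the pure consequences of $\mathsf T$. Section 3.2 derives determinacy from them. Section 3.3 builds a model of $\mathsf T$ with no subtle cardinals.

## 3.1 The pure consequences

Second-order sentences in this chapter have finite relational vocabularies and the full semantics. Functions are represented by their graphs.

**Definition 14.** Let $\varphi$ be a second-order sentence. An inaccessible cardinal $\kappa$ is *$\varphi$-reflecting* if, for every structure $\mathfrak A\models\varphi$ with domain $\kappa^+$, there is an $x\subseteq\kappa^+$ such that

$$|x|<\kappa,\qquad x\cap\kappa\in\kappa,\qquad\mathfrak A\restriction x\models\varphi.$$

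The theory $\mathsf R$ is ZFC together with the following scheme. For any finitely many sentences $\varphi_1,\dots,\varphi_n$, every closed unbounded class of ordinals that is definable with parameters contains a cardinal that is $\varphi_m$-reflecting for all $m\le n$.

This property is a form of Baumgartner's indescribability of $P_\kappa(\kappa^+)$; see [3]. Related notions are studied in [10, 17]. It is also a local version of the reflection property by which [9] characterizes supercompactness.

**Lemma 15.** $\mathsf T$ proves that the pure sets satisfy $\mathsf R$.

*Proof.* For a sentence $\varphi$, let $\rho_\varphi$ be the following statement of class theory:

> Whenever $D\supseteq Ord$ is a class with relations $\vec Z$ such that $(D,\vec Z)\models\varphi$, there is a transitive set $s$ such that $(D,\vec Z)\restriction(D\cap s)\models\varphi$.

This follows from $\mathrm{RP}_2$. We include $\sigma$ in the reflected statement, so that $s$ is closed under tuples.

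Given $\varphi_1,\dots,\varphi_n$ and a closed unbounded class $C$, reflect the conjunction of $\sigma$, the failure of Limitation of Size, the sentences $\rho_{\varphi_m}$, and the unboundedness of $C$. By Lemma 5, the resulting set is some $H_\kappa(A)$ with $|A|>\kappa$. Since $C$ is closed, $\kappa\in C$.

Choose $A'\subseteq A$ of size $\kappa^+$, and a bijection $e:\kappa^+\to\kappa\cup A'$ that fixes every ordinal below $\kappa$. Any model $\mathfrak A$ of $\varphi_m$ with domain $\kappa^+$ is carried by $e$ to a class structure of $H_\kappa(A)$. Apply $\rho_{\varphi_m}$ there to obtain a transitive $s\in H_\kappa(A)$, and put $x=e^{-1}[s]$.

Then $|x|<\kappa$, and $x\cap\kappa=s\cap Ord\in\kappa$. The model $H_\kappa(A)$ contains every relation on $s$, so it evaluates second-order sentences about $s$ correctly. Hence $\mathfrak A\restriction x\models\varphi_m$. $\square$

For the converse, we work in ZFC and represent urelements by tagged pure sets, as in [22, §1.3].

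**Lemma 16** (ZFC). For every instance of $\mathrm{RP}_2$ there is a sentence $\varphi$ with the following property. If $\kappa$ is $\varphi$-reflecting and $|A|=\kappa^+$, then $H_\kappa(A)$ satisfies that instance.

*Proof.* Let the instance be given by $\psi$, and suppose that $H_\kappa(A)\models\psi(X)$. Since $(\kappa^+)^{<\kappa}=\kappa^+$, there is a bijection $e:\kappa^+\to H_\kappa(A)$. Use it to copy membership, the urelement predicate and $X$ onto $\kappa^+$.

Add the usual order of $\kappa^+$ and the function $l(a)=|e(a)|$, with value $0$ when $e(a)$ is an urelement. Add also a partial function $g$ such that $\langle e(g(a,\xi)):\xi<l(a)\rangle$ lists the members of $e(a)$. Let $\varphi$ assert $\psi(X)$, that $l$ is total, and that $g(a,\xi)$ is defined whenever $\xi<l(a)$.

Take $x$ as in Definition 14. If $a\in x$, then $l(a)\in x\cap\kappa$, so $l(a)\subseteq x$. It follows that $g(a,\xi)\in x$ for every $\xi<l(a)$. Thus $t=e[x]$ is transitive. It has size less than $\kappa$, so it belongs to $H_\kappa(A)$, and $\psi^t(X\cap t)$ holds. $\square$

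*Proof of Theorem 4(1).* One direction is Lemma 15. For the other, suppose that $\mathsf T\vdash\theta^V$. The proof uses finitely many instances of $\mathrm{RP}_2$. Take the corresponding sentences from Lemma 16.

Work in $\mathsf R$. By the Lévy–Montague theorem, $\theta\leftrightarrow\theta^{V_\kappa}$ holds on a closed unbounded class. Choose $\kappa$ in this class that is reflecting for all the chosen sentences, and let $|A|=\kappa^+$. By Lemmas 5 and 16, $H_\kappa(A)$ satisfies every axiom used in the proof of $\theta^V$. Its pure part is $V_\kappa$. Hence $\theta^{V_\kappa}$ holds, and so does $\theta$. $\square$

## 3.2 Determinacy

A *coherent sequence* on $\lambda$ assigns to each limit ordinal $\alpha<\lambda$ a club $C_\alpha\subseteq\alpha$, so that $C_\alpha\cap\beta=C_\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. A *thread* is a club $D\subseteq\lambda$ with $D\cap\beta=C_\beta$ at each of its limit points $\beta<\lambda$.

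The principle $\square(\lambda)$ says that some coherent sequence on $\lambda$ has no thread. The principle $\square_\kappa$ says that there is a coherent sequence on $\kappa^+$ whose clubs have order type at most $\kappa$.

I use two published theorems, stated here in the case that is needed. If $\kappa$ is inaccessible and both $\square(\kappa)$ and $\square_\kappa$ fail, then

- Projective Determinacy holds (Schimmerling [20]);
- there is an inner model with a proper class of Woodin cardinals and a proper class of strong cardinals (Jensen, Schimmerling, Schindler and Steel [13]).

Recall that $\kappa$ is *subcompact* if, for every $B\subseteq H(\kappa^+)$, there are $\delta<\kappa$, a set $\bar B$, and an elementary embedding

$$j:(H(\delta^+),\in,\bar B)\to(H(\kappa^+),\in,B)$$

with critical point $\delta$ and $j(\delta)=\kappa$. The next lemma adapts familiar arguments about such embeddings.

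**Lemma 17** (ZFC). There are three sentences such that, if $\kappa$ is reflecting for all three, then

1. $\square(\kappa)$ fails;
2. $\square_\kappa$ fails;
3. $\kappa$ is subcompact, provided that $2^\kappa=\kappa^+$.

*Proof.* Each structure below includes the order of $\kappa^+$ and predicates for $\omega$ and $\kappa$. Each sentence says that the predicate for $\kappa$ is nonempty and has no largest member. So for the reflected set $x$, the ordinal $\delta=x\cap\kappa$ is a limit, and $\omega\subseteq x$.

(1) Add a predicate for a coherent sequence on $\kappa$, and reflect the statement that it has no thread. This says that its restriction to $\delta$ has no thread. But $C_\delta$ is such a thread.

(2) Suppose that $\langle C_\alpha\rangle$ witnesses $\square_\kappa$. Add the function $o(\alpha)=\operatorname{ot}(C_\alpha)$, with value $0$ at non-limits. Add a predicate $W$ for the ordinals of cofinality $\omega$, and a function $g(\alpha,n)$ that gives a cofinal $\omega$-sequence in each $\alpha\in W$. Reflect the following true statements.

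- The function $o$ is total, and $g$ is defined on $W\times\omega$.
- Every least upper bound of a strictly increasing $\omega$-sequence lies in $W$.
- No function with domain $\kappa$ is cofinal in the structure.

Let $\eta=\sup x$. The last statement gives $\operatorname{cf}(\eta)>|\delta|\ge\omega$.

I claim that $x$ contains the supremum $\beta$ of each strictly increasing $\omega$-sequence of its members. We have $\beta<\eta$, so let $\beta'=\min(x\setminus\beta)$. In the reflected structure, $\beta'$ is the least upper bound of the sequence. Hence $\beta'\in W$. The ordinals $g(\beta',n)$ are then in $x$ and are cofinal in $\beta'$. Therefore $\beta'=\beta$, as claimed.

It follows that unboundedly many limit points $\alpha$ of $C_\eta$ belong to $x$. By coherence, their values $o(\alpha)$ are distinct. But these values all lie in $x\cap(\kappa+1)\subseteq\delta\cup\{\kappa\}$. This contradicts $\operatorname{cf}(\eta)>|\delta|$.

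(3) Fix $B$. Copy $(H(\kappa^+),\in,B)$ onto $\kappa^+$ by a bijection that is the identity on $\kappa$. Add a pairing function and a function $F(n,a)$ that codes a complete list of Skolem functions. Reflect the totality of these functions, together with the statement that every subset of $\kappa$ is the extension of some element.

The set $x$ then codes an elementary substructure. Its transitive collapse $M$ is a model of $\mathrm{ZFC}^-$ with largest cardinal $\delta$, and $P(\delta)\subseteq M$. Hence $\delta$ is a cardinal and $M=H(\delta^+)$. The inverse of the collapse is the required embedding. $\square$

*Proof of Theorem 4(2).* By Lemma 15, $\mathsf T$ proves that a proper class of cardinals are reflecting for the sentences of Lemma 17. Apply that lemma and the two cited theorems. $\square$

**Remark 18.** For $\Pi^1_1$ sentences, the reflection property in Definition 14 corresponds to Schanker's near $\kappa^+$-supercompactness [3, 19]. So $\mathsf T$ proves that there is a proper class of such cardinals. The upper bound of a single nearly $\kappa^+$-supercompact cardinal, reported at the end of [22], can therefore apply only to a fragment of $\mathrm{RP}_2$.

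## 3.3 A model without subtle cardinals

A regular uncountable cardinal $\delta$ is *subtle* if, for every club $C\subseteq\delta$ and every sequence of sets $B_\alpha\subseteq\alpha$, there are $\alpha<\beta$ in $C$ with $B_\beta\cap\alpha=B_\alpha$. Subtle cardinals are inaccessible.

We shall add pairwise incomparable binary sequences at the inaccessible cardinals. Each is hidden among so many others that a structure of size $\kappa^+$ need not mention it. Hiding generic subsets in this way goes back to Schanker [19]. Cody, Gitik, Hamkins and Schanker [4] showed that a nearly supercompact cardinal can be the least weakly compact cardinal, which concerns the $\Pi^1_1$ case. Here all second-order sentences are treated at once.

**Theorem 19** (ZFC). If $\kappa$ is $\kappa^+$-supercompact, then in some forcing extension $\kappa$ is $\varphi$-reflecting for every $\varphi$, and there is no subtle cardinal below $\kappa$.

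*Proof.* Define an Easton support iteration of length $\kappa+1$ that is nontrivial only at inaccessible stages. Stage $\alpha$ will supply a distinguished sequence $A_\alpha\in2^\alpha$. At that stage, let

$$\mathbb T_\alpha=\{s\in2^{<\alpha}:s\restriction\beta\ne A_\beta\text{ for every inaccessible }\beta\le\operatorname{lh}(s)\},$$

ordered by extension. Let $\mathbb Q_\alpha$ be the product of $\alpha^{++}$ copies of $\mathbb T_\alpha$, with supports of size less than $\alpha$. Force with $\mathbb Q_\alpha$, and let $A_\alpha$ be the branch added at coordinate $0$. I use the standard factorization and lifting lemmas for such iterations [5].

**Claim 19.1.** $\mathbb Q_\alpha$ is strategically closed for games of any length less than $\alpha$. It forces that $\{\xi:A_\alpha(\xi)=1\}$ is stationary in $\alpha$.

*Proof of the Claim.* Proceed by induction on $\alpha$. By the induction hypothesis, the stages after an inaccessible $\beta<\alpha$ add no subsets of $\beta$. So $A_\beta$ still takes the value $1$ on a stationary set. The same factorization shows that $\alpha$ remains inaccessible. In particular, any node of $\mathbb T_\alpha$ can be extended by zeros to any greater length below $\alpha$.

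The second player's strategy is to append a $0$ at every coordinate in the current support, first taking unions at limit turns. We must check that the union $s$ at a coordinate is a node. This can fail only if $s$ has inaccessible length $\beta$ and equals $A_\beta$. But the positions of the zeros appended by the second player form a club in $\beta$. Hence $s\ne A_\beta$.

For stationarity, fix a name $\dot C$ for a club and any condition. Build a descending $\omega$-sequence of conditions that alternately decide larger members of $\dot C$ and lengthen coordinate $0$ past them. The union is a condition, because every new limit length has cofinality $\omega$. It forces the length of its coordinate $0$ into $\dot C$. Now append a $1$ there. $\blacksquare$

Let $G$ be generic for the stages below $\kappa$, and let $g$ be generic for $\mathbb Q_\kappa$ over $V[G]$. Write $c_\iota$ for the branch at coordinate $\iota<\kappa^{++}$. The stages below $\kappa$ form a $\kappa$-c.c. poset of size $\kappa$, and $\mathbb Q_\kappa$ is $\kappa^+$-c.c. by the $\Delta$-system lemma. Thus $\kappa$ remains inaccessible and $\kappa^+$ is preserved.

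**Claim 19.2.** No $\delta<\kappa$ is subtle in $V[G][g]$.

*Proof of the Claim.* We may assume that $\delta$ is inaccessible. Let $C$ be the club of uncountable strong limit cardinals below $\delta$.

For inaccessible $\alpha\in C$, put $B_\alpha=\{1+\xi:A_\alpha(\xi)=1\}$. For singular $\alpha\in C$, put $B_\alpha=\{0\}\cup D_\alpha$, where $D_\alpha$ is cofinal in $\alpha$ and has both order type and least element $\operatorname{cf}(\alpha)$.

Suppose that $\alpha<\beta$ are in $C$ and $B_\beta\cap\alpha=B_\alpha$. Membership of $0$ shows that both are inaccessible or both are singular. In the first case $A_\beta\restriction\alpha=A_\alpha$, contrary to the definition of $\mathbb T_\beta$. In the second case, $D_\alpha$ and $D_\beta$ have the same least element and hence the same order type. But $D_\alpha$ is a proper initial segment of $D_\beta$, which is impossible. $\blacksquare$

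**Claim 19.3.** In $V[G][g]$, the cardinal $\kappa$ is $\varphi$-reflecting for every $\varphi$.

*Proof of the Claim.* Let $\mathfrak A\models\varphi$ have domain $\kappa^+$. By the chain conditions, $\mathfrak A\in V[G][g\restriction I]$ for some $I\in V$ of size $\kappa^+$. A permutation of the coordinates of $g$ does not change $V[G][g]$. So we may assume that $0\notin I$.

In $V$, take an elementary embedding $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\kappa^+$ and $M^{\kappa^+}\subseteq M$. Then $M$ computes $\kappa^{++}$ correctly, and stage $\kappa$ of its iteration is $\mathbb Q_\kappa$. The chain conditions imply that $M[G][g]$ and $V[G][g]$ have the same subsets of $\kappa^+$.

Force over $V[G][g]$ to obtain a generic $H$ for the remaining stages of the iteration of $M$ below $j(\kappa)$. The embedding lifts to $j:V[G]\to M[G][g][H]$. In the target model, the distinguished sequence at stage $\kappa$ is $c_0$.

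Define $q$ on $j[I]$ by $q(j(\iota))=c_\iota$. This function belongs to $M[G][g]$, and its domain has size less than $j(\kappa)$. For $\iota\in I$, the proper initial segments of $c_\iota$ lie in $\mathbb T_\kappa$, and $c_\iota\ne c_0$ by genericity. Hence $c_\iota\in j(\mathbb T_\kappa)$. So $q$ is a condition in $j(\mathbb Q_\kappa\restriction I)$, and it extends $j(p)$ for every $p\in g\restriction I$.

Force a generic $h$ containing $q$, and lift again:

$$j:V[G][g\restriction I]\to N=M[G][g][H][h].$$

By Claim 19.1 applied in $M$, the forcing that adds $H$ and $h$ adds no subsets of $\kappa^+$ to $M[G][g]$. Therefore $N$ and $V[G][g]$ have the same relations on $\kappa^+$, and $N$ agrees that $\mathfrak A\models\varphi$.

The map $j\restriction\kappa^+$ belongs to $N$. It is an isomorphism from $\mathfrak A$ onto $j(\mathfrak A)\restriction j[\kappa^+]$. Moreover, $j[\kappa^+]$ has size less than $j(\kappa)$ in $N$, and its intersection with $j(\kappa)$ is $\kappa$.

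By elementarity, $V[G][g\restriction I]$ contains a set $x$ as in Definition 14. Since $\mathbb Q_\kappa$ adds no sequences of length less than $\kappa$, this model has the same relations on $x$ as $V[G][g]$. So $\mathfrak A\restriction x\models\varphi$ in $V[G][g]$ as well. $\blacksquare$

Claims 19.2 and 19.3 prove the theorem. $\square$

*Proof of Theorem 4(3).* In the model given by Theorem 19, form $H_\kappa(A)$ with $|A|=\kappa^+$. By Lemmas 5 and 16, it satisfies $\mathsf T$. Its pure part is the $V_\kappa$ of that model, which contains no subtle cardinal. $\square$

## 3.4 Open questions

Theorem 4(1) gives the exact strength of $\mathsf T$, but it does so in terms of a reflection property. I have not shown that the subcompact cardinals obtained under GCH also give a lower bound without GCH. The results of [17] suggest that they do.

**Open Question 20.** Does $\mathsf T$ prove the consistency of ZFC with a subcompact cardinal?

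# Bibliography

[1] J. L. Bell. On the strength of the Sikorski extension theorem for Boolean algebras. *J. Symbolic Logic* 48 (1983).

[2] A. Blass and A. Ščedrov. *Freyd's models for the independence of the axiom of choice*. Mem. Amer. Math. Soc. 79 (1989).

[3] B. Cody. Characterizations of the weakly compact ideal on $P_\kappa\lambda$. *Ann. Pure Appl. Logic* 171 (2020).

[4] B. Cody, M. Gitik, J. D. Hamkins and J. Schanker. The least weakly compact cardinal can be unfoldable, weakly measurable and nearly $\theta$-supercompact. *Arch. Math. Logic* 54 (2015).

[5] J. Cummings. Iterated forcing and elementary embeddings. In *Handbook of Set Theory*. Springer, 2010.

[6] P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*. North-Holland, 1975.

[7] P. Erdős and R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35 (1960).

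[8] T. Jech. *Set Theory*, third millennium edition. Springer, 2003.

[9] J. D. Hamkins and B. Yao. Reflection in second-order set theory with abundant urelements bi-interprets a supercompact cardinal. arXiv:2204.09766.

[10] Y. Hayut and M. Magidor. Subcompact cardinals, type omission, and ladder systems. *J. Symbolic Logic* 87 (2022).

[11] P. Howard and J. E. Rubin. *Consequences of the Axiom of Choice*. Amer. Math. Soc., 1998.

[12] T. Jech. *The Axiom of Choice*. North-Holland, 1973.

[13] R. Jensen, E. Schimmerling, R. Schindler and J. Steel. Stacking mice. *J. Symbolic Logic* 74 (2009).

[14] A. Karagila and P. Schlicht. How to have more things by forgetting how to count them. *Proc. Roy. Soc. A* 476 (2020).

[15] W. A. J. Luxemburg. A remark on Sikorski's extension theorem for homomorphisms in the theory of Boolean algebras. *Fund. Math.* 55 (1964).

[16] G. P. Monro. On generic extensions without the axiom of choice. *J. Symbolic Logic* 48 (1983).

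[17] I. Neeman and J. Steel. Equiconsistencies at subcompact cardinals. *Arch. Math. Logic* 55 (2016).

[18] D. Pincus. Independence of the prime ideal theorem from the Hahn Banach theorem. *Bull. Amer. Math. Soc.* 78 (1972).

[19] J. Schanker. Partial near supercompactness. *Ann. Pure Appl. Logic* 164 (2013).

[20] E. Schimmerling. Coherent sequences and threads. *Adv. Math.* 216 (2007).

[21] G. Takeuti. *Two Applications of Logic to Mathematics*. Princeton University Press, 1978.

[22] B. Yao. *Set Theory with Urelements*. Ph.D. dissertation, University of Notre Dame, 2023.
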